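\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\Av}{\mathrm{Av}}
\newcommand{\Path}{\mathrm{Path}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\Pat}{\mathcal{P}}
\newcommand{\Bun}{\mathfrak{B}}
\newcommand{\Inv}{\mathcal{D}}

\begin{document}

\title{Deciding Liveness of Reconfigurable Distributed Systems\\ of Bounded Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study distributed systems with an arbitrary finite number of components, whose network is rewired at runtime. We prove that model checking against linear temporal logic, for all numbers of components at once, is decidable whenever the simple paths of the network have bounded length. Moreover, the weakest precondition of a temporal property is computable, as a finite set of forbidden subconfigurations. Such depth-bounded systems were known to have a decidable safety problem, whereas their liveness had been approached only by incomplete methods. The core of the proof is an exact description of the cycles of a system by finitely many linear programs. The result is tight: over a class of networks closed under subgraphs, model checking is decidable if and only if the class excludes a path. As applications, we decide total correctness of reconfiguration programs, amortized bounds on reconfiguration cost, and silent self-stabilization, for networks of bounded depth.
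\end{abstract}

\section{Introduction}

\paragraph{The need for liveness.}
A reconfiguration procedure can preserve every structural invariant of a network and still be useless. Two rebalancing policies may undo each other's work forever, and such a livelock may appear only above some system size. Ahrens, Bozga, Iosif and Katoen \cite{ABIK} introduced a Hoare calculus for programs that rewire a running system of unknown size. Their calculus proves safety from assertions that the user has to find, and they name the synthesis of such assertions as a goal. Later work automated the checking of given assertions \cite{BBI1,BBI2}. Behind this line of research lies the question of which reconfigurable systems can be verified with no help from the user, and against which properties. \emph{This paper answers the question for linear-time properties, in terms of the shape of the network.}

\paragraph{Networks of bounded depth.}
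A network that can grow a long path can use it as the tape of a Turing machine. Unrestricted automation is therefore possible only for \emph{depth-bounded} systems, in which simple paths have bounded length. These include client-server systems, multi-tier hierarchies and clustered overlays. Degrees are unbounded, and one step may move a whole subnetwork by redirecting a single link.

Safety of depth-bounded systems is decidable, because they are well-structured \cite{Meyer,KoenigStueckrath}. Well-structuredness does not give liveness, which is undecidable for lossy channel systems \cite{AJ}, for broadcast protocols \cite{EFM}, and for depth-bounded systems that keep creating processes \cite{BKWZ}. The classical positive result is that of German and Sistla \cite{GS}, for arbitrarily many processes that meet by rendez-vous and have no network structure. We show that their theorem extends to all depth-bounded reconfigurable systems, under their own assumption that each instance has finitely many components.

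\paragraph{An illustrative example.}
Consider any number of servers, each of them \emph{active} or \emph{draining}, and any number of clients, each attached to a server. The rule \textsf{migrate} moves a client from a draining server to an active one. The rule \textsf{retire} turns an active server into a draining one. The rule \textsf{swap} exchanges the modes of an active and a draining server. With \textsf{migrate} and \textsf{retire} alone every run is finite, whereas \textsf{migrate} and \textsf{swap} allow a livelock. Counting the components in each state does not reveal the difference, because \textsf{migrate} and \textsf{swap} change no such count. Counting the clients of all draining servers does not give a Petri net either, because \textsf{swap} changes this number by an unbounded amount. One needs a counter for each server, and hence unboundedly many counters.

\paragraph{The contributions of this paper.}
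Our main result (Theorem~\ref{thm:main}) takes a finite set of local rules, a bound $d$ and a linear constraint on how often each rule is fired. It computes a finite set of forbidden patterns that describes exactly the configurations from which paths never exceed $d$ and no cycle satisfying the constraint is reachable. It follows that parameterized model checking of linear temporal logic (LTL) is decidable for depth-bounded systems (Corollary~\ref{cor:ltl}). For the language of \cite{ABIK}, we obtain computable weakest preconditions for total correctness, written in the assertion logic of that paper without inductive predicates (Corollary~\ref{cor:wp}).

The assumptions cannot be dropped (Propositions~\ref{prop:dichotomy} and~\ref{prop:limits}). In particular, the rings and deep trees studied in \cite{ABIK} lie on the undecidable side. Our properties concern infinite runs, so deadlock-freedom from a given initial set is not covered.

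\paragraph{Main challenges.}
The first difficulty is that a cycle may need spare resources, such as enough clients on one server, and one cannot compute which amounts are reachable \cite{RF,WZH}. We avoid this computation by looking for cycles anywhere in an inductive invariant, and shrinking the invariant whenever one is found. Inductiveness lets us saturate a cycle with infinitely many idle components, which leaves only finitely many networks to consider.

The second difficulty is that a saturated network has infinitely many counters. They are nested inside each other, they move when the network is rewired, and a cycle has to restore each of them. A linear program can balance only finitely many sums of counters. We prove that every solution of the right linear program nevertheless comes from a true cycle (Theorem~\ref{thm:flows}). To do so, we view runs as elements of a permutation group and cancel their effects one nesting level at a time, by an averaging argument.

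\section{A Model of Reconfigurable Systems}
\label{sec:model}

Fix a finite relational signature. A \emph{structure} consists of a countable set of \emph{components} and a set of \emph{facts} $R(c_1,\dots,c_n)$ about them. Nullary facts record a control location and unary facts record local states. Facts of higher arity are interactions, whose relation symbol names the ports. A \emph{configuration} is a finite structure. The substructure \emph{induced} by a set $X$ of components keeps the facts that mention only members of $X$, including the nullary facts.

\begin{definition}
A \emph{rule} is a pair $\rho=(L,R)$ of configurations on the same set $\{1,\dots,k\}$. It \emph{applies} at a tuple $\bar c$ of $k$ distinct components if the substructure induced by $\bar c$ is $L$, under the map $i\mapsto c_i$. The resulting \emph{step} replaces this substructure by $R$ and changes no other fact. A \emph{run} is a sequence of steps. A \emph{cycle} is a nonempty finite run that ends in the structure where it started. The \emph{count vector} of a finite run gives the number of its steps for each rule.
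\end{definition}

A rule may match components that are far apart, and it may test the absence of facts among them. Steps have the \emph{frame property}: if $\gamma$ is an induced substructure of $\Gamma$, then a sequence of rule applications at components of $\gamma$ is possible in $\gamma$ if and only if it is possible in $\Gamma$. It has the same effect in both, and it leaves unchanged all facts that mention another component. In particular, it is a cycle in $\gamma$ if and only if it is one in $\Gamma$.

\begin{example}\label{ex:servers}
The system from the introduction uses unary symbols for clients, active servers and draining servers, and a binary symbol $\mathit{at}$. The rule \textsf{migrate} matches a client $c$, a draining server $s$ and an active server $s'$, and replaces $\mathit{at}(c,s)$ by $\mathit{at}(c,s')$. The other two rules change only unary facts. \hfill$\blacksquare$
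\end{example}

\subsection{Patterns and Depth}

A structure \emph{contains} a configuration $P$, called a \emph{pattern}, if it has an induced substructure isomorphic to $P$. For a finite set $\Pat$ of patterns, $\Av(\Pat)$ is the class of configurations that contain none of them.

The \emph{network} of a structure is the graph in which two distinct components are adjacent if some fact mentions both. The \emph{parts} of a set $X$ of components are the maximal subsets of $X$ that are connected in the network. We write $\Path_d$ for the class of configurations whose network has no simple path with more than $d$ vertices. A longer path is witnessed by boundedly many facts, so $\Path_d=\Av(\Pat)$ for a computable $\Pat$.

The \emph{depth} (tree-depth) $\td(X)$ of a set of components is defined as follows. The empty set has depth $0$, and $\td(X)\le j+1$ if every part $Q$ of $X$ has an element $v$ with $\td(Q\setminus\{v\})\le j$. We use three standard properties, which hold for infinite networks too:
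\begin{itemize}
\item depth does not increase when passing to a subset;
\item a connected set that includes two disjoint sets of depth at least $j$ has depth greater than $j$;
\item if no simple path has more than $d$ vertices, then the depth is at most $d$.
\end{itemize}

We also use Ding's theorem \cite{Ding}: \emph{in every infinite sequence of configurations from $\Path_d$, some member contains an earlier one}. It holds in any finite signature. Indeed, such a configuration is encoded by a forest of height at most $d$, in which each node is labelled by its facts with its ancestors, and one applies Higman's lemma level by level.

\subsection{The Expressiveness of the Model}
\label{sec:encoding}

Programs in the language of \cite{ABIK} translate into rules. An identity carries a unary fact for its state if it is present, and no such fact if it is absent. An interaction is a binary fact, the program counter is a nullary fact, and a program variable is a unary mark. The firing of an interaction and each primitive command are given by finitely many rules. This uses the fact that, in the semantics of \cite{ABIK}, \textsf{delete} leaves the interactions of a component in place and \textsf{new} may pick any absent identity.

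A trigger asks for a subconfiguration that satisfies a formula without quantifiers or predicates. Such a formula can count the resources it does not name only up to its own size. Hence a trigger is an existential condition on boundedly many identities, and it too is given by finitely many rules. The control location determines where interactions may fire, and a fault leads to an error location.

The only restriction is that a run draws its identities from a finite pool, of arbitrary size. Components may be created and deleted infinitely often within that pool. Interactions of absent identities count as part of the network.

\section{Weakest Preconditions for Liveness}
\label{sec:main}

A \emph{constraint} is a Boolean combination of homogeneous linear inequalities, with rational coefficients, on count vectors. A \emph{$\Lambda$-cycle} is a cycle whose count vector satisfies the constraint $\Lambda$.

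\begin{theorem}\label{thm:main}
Given a finite set of rules, an integer $d$ and a constraint $\Lambda$, one can compute a finite set $\Pat$ of patterns such that, for every configuration $\gamma$, the following are equivalent:
\begin{enumerate}
\item $\gamma\in\Av(\Pat)$;
\item every configuration reachable from $\gamma$ is in $\Path_d$ and lies on no $\Lambda$-cycle.
\end{enumerate}
\end{theorem}

A family of initial configurations is \emph{effective} if one can decide whether a given pattern is contained in some member. By Courcelle's theorem \cite{Courcelle}, every family given by a hyperedge-replacement grammar is effective. A set of rules is \emph{depth-bounded} on a family if, for some $d$, all configurations reachable from the family are in $\Path_d$.

\begin{corollary}\label{cor:ltl}
Given an effective family, a finite set of rules that is depth-bounded on it, and an LTL formula over the names of the rules, it is decidable whether all infinite runs from the family satisfy the formula. The bound $d$ need not be given.
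\end{corollary}

To speak about a fixed number of individual components, one marks them and lets the names of the rules record their involvement.

\begin{definition}
An \emph{invariant} is a class $\Av(\Pat)\subseteq\Path_d$ that is closed under steps.
\end{definition}

The next lemma is the usual backward algorithm for well-structured systems \cite{ACJT,FS}.

\begin{lemma}\label{lem:backward}
Given $\Pat$ with $\Av(\Pat)\subseteq\Path_d$, the largest subclass of $\Av(\Pat)$ that is closed under steps is an invariant, and patterns defining it are computable.
\end{lemma}

Theorem~\ref{thm:main} follows from this lemma and from the next theorem, which is proved in \S\ref{sec:limits} and \S\ref{sec:flows}.

\begin{theorem}\label{thm:cycle}
Given a finite set of rules, an invariant $\Inv$ and a constraint $\Lambda$, it is decidable whether some configuration in $\Inv$ lies on a $\Lambda$-cycle.
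\end{theorem}

\section{Limit Configurations}
\label{sec:limits}

In this section and the next, we fix the rules and an invariant $\Inv=\Av(\Pat)\subseteq\Path_d$. Let $m\ge1$ bound the number of components of the patterns in $\Pat$. A structure is \emph{admissible} if it contains no pattern from $\Pat$. An admissible structure has depth at most $d$. By the frame property, steps preserve admissibility.

\subsection{Saturating a Cycle}

A \emph{piece} is a nonempty connected set $Q$ of components that has finitely many neighbours outside $Q$. These neighbours form its \emph{anchor}. The \emph{type} of $Q$ consists of its anchor and of the facts that mention an element of $Q$. It is taken up to renaming the elements of $Q$, while the anchor is kept fixed. Pieces of the same type are \emph{twins}. Distinct twins are disjoint and non-adjacent, because they are different parts of the complement of their anchor. Hence every permutation of a set of twins is induced by an automorphism that fixes all other components.

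\begin{definition}\label{def:limit}
We define two notions together, by induction on depth. A set $X$ with finitely many outside neighbours is \emph{tidy} if all its parts are small and, for each type, the number of its parts of that type is either less than $m$ or infinite. A piece $Q$ is \emph{small} if it has an element $v$ such that $\td(Q\setminus\{v\})<\td(Q)$ and $Q\setminus\{v\}$ is tidy. A \emph{limit configuration} is an admissible structure whose set of components is tidy.
\end{definition}

Whether a piece is small depends only on its type. By induction on depth, there are finitely many types of small pieces of depth at most $d$ with a given anchor. So there are finitely many limit configurations, up to isomorphism.

\begin{lemma}[Saturation]\label{lem:saturation}
For every cycle of a configuration in $\Inv$, there is a cycle with the same count vector that passes only through limit configurations.
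\end{lemma}

\subsection{Bundles}

\begin{definition}
A \emph{bundle} of a limit configuration is a type that has infinitely many pieces. These pieces are the \emph{members} of the bundle, and are called \emph{branches}. The \emph{depth} of a bundle is the depth of its members. The \emph{core} of a limit configuration is the set of components that lie in no branch. The \emph{core} of a branch is the set of its components that lie in no smaller branch.
\end{definition}

\begin{lemma}[Nesting]\label{lem:nesting}
In a limit configuration:
\begin{enumerate}
\item If the anchor of a branch $Q'$ meets a branch $Q$, then $Q'\subsetneq Q$ and $\td(Q')<\td(Q)$. If neither anchor meets the other branch, then $Q$ and $Q'$ are equal or disjoint.
\item The core is finite, and the maximal branches are the members of finitely many bundles.
\item The core of a branch is finite and nonempty, and its maximal proper sub-branches are the members of finitely many bundles.
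\end{enumerate}
\end{lemma}

We say that the bundles in (2) and (3) are \emph{directly below} the corresponding core. So a limit configuration is a tree of finite cores, of height at most $d$, in which each child comes with infinitely many twins.

The bundles play the role of counters. Two limit configurations $\Gamma,\Delta$ are \emph{close} if they have the same components and differ in finitely many facts. Let $T$ be a finite set that includes all components mentioned by those facts. A piece that avoids $T$ is a piece of both, with the same type. Hence \emph{close limit configurations have the same bundles}. For a bundle $b$, define the \emph{deviation}
\[
\delta(\Gamma,\Delta)(b)=\#\{\text{members of $b$ in $\Delta$ that meet $T$}\}-\#\{\text{members of $b$ in $\Gamma$ that meet $T$}\}.
\]
It does not depend on $T$. It is nonzero for only finitely many $b$, since a component lies in at most $d$ branches. It is additive: $\delta(\Gamma,\Theta)=\delta(\Gamma,\Delta)+\delta(\Delta,\Theta)$.

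\subsection{Boxes}

For $h\ge1$, let $U_h$ be the union of the anchors of the bundles of depth at least $h$. Let $U_0$ be the set of all components.

\begin{definition}
Let $h,n\ge1$. A set $B$ of components of a limit configuration is an \emph{$(h,n)$-box} if its complement is a union of branches of depth at least $h$, and every bundle of depth at least $h$ whose anchor lies in $B$ has exactly $n$ members that meet $B$.
\end{definition}

\begin{lemma}[Boxes]\label{lem:box}
Let $\Gamma$ and $\Delta$ be limit configurations.
\begin{enumerate}
\item Every finite set of components of $\Gamma$ lies in an $(h,n)$-box, for all large $n$.
\item If $B$ is an $(h,n)$-box, then $B\cap U_{h-1}$ is finite, and every element of $B$ with a neighbour outside $B$ is in $U_h$. A $(1,n)$-box is finite and includes the anchors of finitely many bundles.
\item Let $g:\Gamma\to\Delta$ be an isomorphism, let $B$ and $B'$ be $(h,n)$-boxes of $\Gamma$ and $\Delta$, and let $Z\subseteq B$ satisfy $gZ\subseteq B'$. Then some isomorphism $\Gamma\to\Delta$ agrees with $g$ on $Z$ and maps $B$ onto $B'$.
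\item For each $s$, the automorphism group of $\Gamma$ has finitely many orbits on $s$-tuples of components and bundles.
\end{enumerate}
\end{lemma}

\section{A Linear Description of Cycles}
\label{sec:flows}

\subsection{Balanced Flows}

A \emph{move} is an isomorphism class of triples $(\Gamma,\rho,\bar c)$, where $\Gamma$ is a limit configuration, the rule $\rho$ applies at $\bar c$, and the result is again a limit configuration. The moves are the edges of a directed multigraph, whose vertices are the isomorphism classes of limit configurations. A \emph{position} is an isomorphism class of pairs $(\Gamma,b)$, where $b$ is a bundle of $\Gamma$. By Lemma~\ref{lem:box}(4), there are finitely many moves and positions.

Let $H$ be a set of moves. An \emph{$H$-run} is a run through limit configurations whose steps represent moves in $H$. Let $\sim_H$ be the least equivalence on positions such that $(\Gamma,b)\sim_H(\Delta,b)$, for every step $\Gamma\to\Delta$ that represents a move in $H$ and every bundle $b$. The \emph{effect} of a move $e$, represented by $\Gamma\to\Delta$, on a class $C$ of $\sim_H$ is
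\[
\eff_C(e)=\sum_{b\,:\,(\Gamma,b)\in C}\delta(\Gamma,\Delta)(b).
\]
Along an $H$-run, each bundle stays in one class. So an $H$-run from $\Gamma$ to $\Delta$ that uses each move $e$ exactly $p(e)$ times satisfies
\begin{equation}\label{eq:sum}
\sum_{e\in H}p(e)\,\eff_C(e)=\sum_{b\,:\,(\Gamma,b)\in C}\delta(\Gamma,\Delta)(b).
\end{equation}

\begin{definition}\label{def:flow}
A \emph{balanced flow} is a function $f$ from moves to natural numbers, whose support $H$ is nonempty and connected in the multigraph, such that:
\begin{enumerate}
\item at every vertex, the incoming and the outgoing moves have the same total weight;
\item $\sum_{e\in H}f(e)\,\eff_C(e)=0$, for every class $C$ of $\sim_H$.
\end{enumerate}
Its \emph{count vector} gives, for each rule, the total weight of the moves that apply that rule.
\end{definition}

\begin{theorem}\label{thm:flows}
The count vector of a cycle in $\Inv$ is the count vector of a balanced flow. Conversely, for every balanced flow, some positive multiple of its count vector is the count vector of a cycle in $\Inv$.
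\end{theorem}

\begin{lemma}\label{lem:effective}
The multigraph of moves is computable. So are the classes of $\sim_H$ and the effects on them, for each $H$.
\end{lemma}

Theorem~\ref{thm:cycle} follows at once. For each connected set $H$ of moves, one tests whether the two conditions of Definition~\ref{def:flow} and the constraint $\Lambda$ have a rational solution that is positive exactly on $H$. All these conditions are homogeneous, so a solution can be scaled to integers.

\subsection{From Flows to Cycles}
\label{sec:group}

The first half of Theorem~\ref{thm:flows} follows from Lemma~\ref{lem:saturation} and equation~\eqref{eq:sum}. For the second half, fix a balanced flow $f$ with support $H$. Since $f$ is conserved at every vertex, $H$ is strongly connected. Fix a limit configuration $\Gamma$ that represents a vertex of $H$. Let $\Bun$ be its set of bundles and $A$ its automorphism group.

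Let $G$ be the group of permutations $g$ of the components such that $g\Gamma$ is close to $\Gamma$. An element $g$ maps the bundles of $\Gamma$ to those of $g\Gamma$, which are the same. So $G$ acts on $\Bun$, preserving depth, and it preserves each set $U_h$. It acts on vectors indexed by $\Bun$ by $(gx)(gb)=x(b)$. We write $\delta(g)=\delta(\Gamma,g\Gamma)$. Additivity gives
\begin{equation}\label{eq:cocycle}
\delta(gg')=\delta(g)+g\,\delta(g'),\qquad\text{and}\qquad \delta(a)=0\ \text{ for } a\in A.
\end{equation}

We say that $g\in G$ is \emph{realized with} $p\in\mathbb N^H$ if some $H$-run from $\Gamma$ to $g\Gamma$ uses each move $e$ exactly $p(e)$ times. Automorphisms are realized with $0$. If $g$ and $g'$ are realized with $p$ and $p'$, then $gg'$ is realized with $p+p'$: one follows the first run by the image of the second under $g$. So the realized elements form a monoid $S\supseteq A$. Let $K$ be the subgroup of $G$ that it generates. An element is \emph{proportional} if it is realized with a rational multiple of $f$, possibly $0$.

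Our goal is to realize the identity with a positive multiple of $f$. The flow condition gives only the following.

\begin{lemma}\label{lem:orbits}
If $g$ is proportional, then $\delta(g)$ sums to zero on every orbit of $K$ in $\Bun$.
\end{lemma}

The orbits of $K$ are infinite and may be much larger than those of $A$. The next lemma allows us to average over them nevertheless. For a finitely supported vector $x$ indexed by $\Bun$, let $\pi(x)$ be the vector of its sums over the finitely many orbits of $A$.

\begin{lemma}[Averaging]\label{lem:averaging}
Let $x$ be a finitely supported vector that sums to zero on every orbit of $K$. If a linear form $\lambda$ satisfies $\lambda(\pi(kx))\ge0$ for all $k\in K$, then $\lambda(\pi(x))=0$.
\end{lemma}

We cancel the deviations from the deepest bundles to the shallowest. For $0\le h\le d+1$, let
\[
N_h=\{g\in G\mid g\text{ fixes $U_h$ pointwise, and $\delta(g)$ vanishes on all bundles of depth}>h\}.
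\]
Then $N_{d+1}=G$ and $N_0=\{1\}$. Once the counters of one level are restored, repetition puts the counters of the next level back in their places.

\begin{lemma}[Closing]\label{lem:closing}
Let $1\le h\le d+1$, and let $g\in G$ be such that $\delta(g)$ vanishes on all bundles of depth at least $h$. Then $(ga)^ka'\in N_{h-1}$, for some $a,a'\in A$ and $k\ge1$.
\end{lemma}

\begin{proposition}\label{prop:levels}
Let $0\le h\le d+1$. If $g$ is realized with $p$, then there is $g'$, realized with some $p'$, such that $gg'\in N_h$ and $p+p'$ is a rational multiple of $f$.
\end{proposition}

For $h=0$, this says that every $H$-run from $\Gamma$ to an isomorphic copy extends to a cycle with the frequencies prescribed by $f$.

\section{A Worked-out Example: Migrating Clients}

We return to Example~\ref{ex:servers}, with the invariant stating that each client is attached to at most one server and that there are no other interactions. Let $\Gamma$ have infinitely many servers of each mode, each with infinitely many clients. Each of the three rules gives a move from the class of $\Gamma$ to itself.

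The active servers, each taken with its clients, are the members of one bundle of depth $2$. We call its position $\alpha$, and we define $\beta$ likewise for the draining servers. The clients of each single server form a bundle of depth $1$. These infinitely many bundles have only two positions, $\alpha'$ for an active server and $\beta'$ for a draining one. The moves act as follows.
\[
\begin{array}{l|l|l}
\text{move} & \text{deviation} & \text{positions identified}\\\hline
\textsf{migrate} & +1\text{ at }\alpha',\ -1\text{ at }\beta' & \text{none}\\
\textsf{retire} & -1\text{ at }\alpha,\ +1\text{ at }\beta & \alpha'\sim\beta'\\
\textsf{swap} & 0 & \alpha'\sim\beta'
\end{array}
\]
Among these three moves, no balanced flow uses \textsf{retire}, because nothing compensates its effect on $\alpha$. The move \textsf{migrate} alone is not balanced, because $\alpha'$ and $\beta'$ are then in different classes. If $H$ consists of \textsf{migrate} and \textsf{swap}, the two positions are equivalent, and every positive weighting is balanced. By Theorem~\ref{thm:flows}, there are livelocks with any positive rational ratio of migrations to swaps. A large ratio needs many clients, so no single instance shows all of them.

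\section{Applications and Limits}
\label{sec:applications}

\paragraph{Total correctness.}
The patterns computed by Theorem~\ref{thm:main} can be written in the Configuration Logic of \cite{ABIK}.

\begin{corollary}\label{cor:wp}
Given a reconfiguration program in the language of \cite{ABIK} and an integer $d$, one can compute a predicate-free formula of Configuration Logic. This formula defines exactly the configurations from which the program never faults, the network stays in $\Path_d$, and no execution performs infinitely many commands while using finitely many identities.
\end{corollary}

The same patterns give an assertion for every intermediate program point. The class they define is closed under all steps, so these assertions are invariant under the interactions that may fire there.

\paragraph{Amortized cost.}
Let $X$ and $Y$ be sets of rules, say reconfigurations and requests, and let $c$ be rational. An instance has finitely many configurations. So it satisfies $\#X\le c\cdot\#Y+O(1)$ on all finite runs if and only if it cannot reach a cycle with $\#X>c\cdot\#Y$. Hence, for an effective family and depth-bounded rules, one can decide whether all instances obey this bound. The additive constant may depend on the instance.

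\paragraph{Self-stabilization.}
Let an invariant $\Inv$ describe the configurations that faults can produce, and let a monadic second-order sentence describe the legitimate ones. A protocol is \emph{silently self-stabilizing} if every maximal run from $\Inv$ is finite and ends in a legitimate configuration. This property is decidable. Theorem~\ref{thm:cycle} decides whether $\Inv$ has a cycle. The existence of an illegitimate configuration in $\Inv$ where no rule applies is a satisfiability question over graphs of bounded tree-width, which is decidable \cite{Courcelle}.

\paragraph{The limits of decidability.}
Call a configuration \emph{blank} if its only fact is a fixed initial control location. The blank configurations form an effective family.

\begin{proposition}\label{prop:dichotomy}
Let $\mathcal K$ be a class of finite graphs closed under subgraphs. Consider the sets of rules whose runs from blank configurations keep the network in $\mathcal K$. LTL model checking from the blank configurations is decidable for these sets of rules if and only if some path is not in $\mathcal K$.
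\end{proposition}

The other two assumptions, locality of the rules and finiteness of each instance, are needed as well. The argument is the standard one for lossy counters \cite{Mayr}.

\begin{proposition}\label{prop:limits}
LTL model checking from blank configurations is undecidable, already when all networks are disjoint unions of stars, under either of the following extensions:
\begin{enumerate}
\item a rule may erase all interactions of a matched component;
\item an instance may have infinitely many components.
\end{enumerate}
\end{proposition}

\section{Related Work}

The calculus of \cite{ABIK} and the decision procedures of \cite{BBI1,BBI2} cover networks of unbounded depth. They check safety arguments supplied by the user, whereas we restrict the depth and decide temporal properties outright.

Depth-bounded systems were introduced by Meyer \cite{Meyer}. The corresponding safety results for graph transformation and for broadcast networks appear in \cite{KoenigStueckrath} and \cite{DSZ}. Our limit configurations are a variant of those of Wies, Zufferey and Henzinger \cite{WZH}. The closest work on liveness is that of Bansal, Koskinen, Wies and Zufferey \cite{BKWZ}. They attach counters to the replicated parts of such limits and pass the resulting program to a termination prover, and we owe them this idea. Their method is sound but incomplete, as it must be when processes are created forever. Theorem~\ref{thm:flows} shows that, for finite instances and with counters grouped by the relations $\sim_H$, linear reasoning is exact.

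Parameterized LTL model checking is known to be decidable for rendez-vous systems without network structure \cite{GS}, which is the case $d=1$ of Corollary~\ref{cor:ltl}. It is also decidable for certain static topologies built from finitely many groups of interchangeable processes \cite{AKRSV}. It is undecidable on rings \cite{Suzuki}, and on bounded-path networks with broadcast \cite{DSZ}. Kami\'nski and Lasota \cite{KL} decide mutual reachability of two finite markings in Petri nets whose tokens carry one name each. In network terms, such markings are unions of stars. We know of no earlier complete procedure for liveness that allows arbitrarily many nested groups, or rewiring that moves them.

Several ingredients are classical. Detecting cycles with finitely many counters by linear programming on connected subgraphs goes back to Kosaraju and Sullivan \cite{KS}. The loop that proves Theorem~\ref{thm:main} is in the style of Valk and Jantzen \cite{VJ}, except that it only ever queries classes closed under steps. Averaging over permutations of names is a familiar device for nets with data, see for instance \cite{KL}. Here it is not enough, because rewiring moves counters between the orbits of the automorphism group. Lemmas~\ref{lem:averaging} and~\ref{lem:closing} deal with this.

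\section{Conclusions and Future Work}

We have shown that linear-time verification of reconfigurable systems of arbitrary finite size is decidable for networks of bounded depth. Among classes of networks closed under subgraphs, these are the only ones for which it is decidable. The proof computes weakest preconditions, and it describes the possible long-run frequencies of the rules within an invariant by linear programs.

We have not determined the complexity. The problem subsumes coverability for $\nu$-Petri nets, with names as the centres of stars, so it is not primitive recursive \cite{LS}. Another question concerns dense networks. Hereditary graph classes that are well-quasi-ordered with labels have recently been shown to have bounded clique-width, and their structure has been analysed \cite{DMT,DL}. We do not know whether liveness is decidable on all of them, since our proof relies on permuting twins freely.

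\appendix

\section{Proofs from Section \ref{sec:main}}

There is no infinite strictly decreasing chain $\Av(\Pat_0)\supsetneq\Av(\Pat_1)\supsetneq\cdots$ inside $\Path_d$. Indeed, choose $\gamma_i\in\Av(\Pat_i)\setminus\Av(\Pat_{i+1})$. For $i<j$, the configuration $\gamma_j$ cannot contain $\gamma_i$, which contradicts Ding's theorem.

\begin{proof}[Proof of Lemma \ref{lem:backward}]
Suppose that the patterns have at most $m$ components and the rules at most $k$. By the frame property, a configuration has a successor outside $\Av(\Pat)$ if and only if it contains a configuration with at most $m+k$ components that has such a successor. Add all these configurations to $\Pat$, and repeat. The classes decrease, so they stabilize. Stabilization is detected by checking that each new pattern contains an old one. The final class is closed under steps, and it includes every subclass of $\Av(\Pat)$ that is closed under steps.
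\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mathcal W$ be the class of configurations that satisfy condition 2. It is closed under steps. We maintain an invariant $\Inv\supseteq\mathcal W$, starting from the largest invariant in $\Path_d$.

Use Theorem~\ref{thm:cycle} to test whether $\Inv$ has a $\Lambda$-cycle. If so, find by enumeration a configuration $\gamma\in\Inv$ on such a cycle. By the frame property, no member of $\mathcal W$ contains $\gamma$. Replace $\Inv$ by the largest invariant in $\Inv\cap\Av(\{\gamma\})$, which still includes $\mathcal W$, and repeat.

The class $\Inv$ decreases strictly, so the loop stops. At that point $\Inv$ is closed under steps, lies in $\Path_d$ and has no $\Lambda$-cycle. Hence $\Inv=\mathcal W$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ltl}]
Apply Theorem~\ref{thm:main} with an unsatisfiable constraint for $d=1,2,\dots$, until no member of the family contains one of the computed patterns. This finds a valid bound $d$.

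Form the product of the rules with a complete B\"uchi automaton for the negated formula, storing its state in nullary facts. Let $\Lambda$ say that some accepting transition is used. Each instance has finitely many reachable configurations, so it has a violating run if and only if it can reach a $\Lambda$-cycle of the product. Apply Theorem~\ref{thm:main} to the product. It remains to test whether some member of the family, with the automaton in its initial state, contains one of the patterns.
\end{proof}

\section{Proofs from Section \ref{sec:limits}}

\begin{proof}[Proof of Lemma \ref{lem:saturation}]
Let $\gamma_0\to\dots\to\gamma_n=\gamma_0$ be a cycle in $\Inv$, on the set of components $F$. There are finitely many types of small pieces of depth at most $d$ whose anchor lies in $F$. For a set $X$ of such types, let $\gamma_t+X$ be $\gamma_t$ together with infinitely many fresh pieces of each type in $X$. By the frame property, the structures $\gamma_t+X$ form a cycle with the same steps. Steps preserve admissibility, so if one of these structures is admissible, then all are. Choose a maximal $X$ for which they are admissible, and put $\Gamma_t=\gamma_t+X$.

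\emph{Claim. If $\Gamma_t$ has at least $m$ small pieces of a type $P$ whose anchor lies in $F$, then $P\in X$.}
Add infinitely many fresh pieces of type $P$ to $\Gamma_t$. An occurrence of a pattern in the result meets at most $m$ pieces of type $P$. A permutation of twins moves it into $\Gamma_t$, which is admissible. So $\gamma_t+(X\cup\{P\})$ is admissible, and $P\in X$ by maximality.

We show, by induction on depth, that every piece $Q$ of $\Gamma_t$ whose anchor lies in $F$ is small. If $Q$ avoids $F$, it is one of the fresh pieces, and hence small. Otherwise choose $v\in Q$ with $\td(Q\setminus\{v\})<\td(Q)$.

We have $v\in F$. Suppose instead that $v$ lies in a fresh piece $Q'$. Since the anchor of $Q$ lies in $F$, we get $Q'\subseteq Q$. Since $Q$ is connected and meets $F$, it contains an element of the anchor of $Q'$. So it includes all the infinitely many fresh twins of $Q'$. Then $Q\setminus\{v\}$ includes $Q\setminus Q'$, whose network is isomorphic to that of $Q$. This contradicts the choice of $v$.

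Thus the parts of $Q\setminus\{v\}$ are pieces of smaller depth with anchors in $F$, and they are small by induction. If $m$ of them have the same type $P$, then $P\in X$ by the Claim. The anchor of $P$ contains $v$, so the fresh pieces of type $P$ are parts of $Q\setminus\{v\}$, and there are infinitely many of them. Hence $Q\setminus\{v\}$ is tidy and $Q$ is small.

In particular, the parts of $\Gamma_t$ itself are small, since their anchors are empty. By the Claim, each of their types occurs fewer than $m$ times or infinitely often. So $\Gamma_t$ is a limit configuration.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:nesting}]
(1) Suppose that the anchor of $Q'$ meets $Q$. The twins of $Q'$ are disjoint, so infinitely many of them avoid the finite anchor of $Q$. These are connected and adjacent to $Q$, so they lie in $Q$. Hence $\td(Q)>\td(Q')$. By symmetry, the anchor of $Q$ cannot also meet $Q'$, and so $Q'\subsetneq Q$. If neither anchor meets the other branch and the branches intersect, then each includes the other, by connectivity.

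(2) Unfold Definition~\ref{def:limit}, and stop at each part whose type occurs infinitely often. The elements $v$ chosen on the way form a finite set $C$. The parts of the complement of $C$ are small branches, from finitely many bundles. So the core is included in $C$.

Let $Q$ be a maximal branch. By (1), the branches that strictly include $Q$ would be those that meet its anchor. So all twins of $Q$ are maximal. One of them avoids $C$. It lies in a part of the complement of $C$, and equals that part by maximality. Thus the maximal branches are small, and they are the members of finitely many bundles.

(3) The same argument applies inside a small branch, and hence, by induction, inside every branch $Q$. It remains to see that the core of $Q$ is nonempty. This is clear if $Q$ has no proper sub-branch. Otherwise, the anchor of a maximal proper sub-branch meets $Q$, by connectivity. By (1) and maximality, it does so in the core of $Q$.
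\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:box}]
We first show that the $(h,n)$-boxes are exactly the sets built by the following process. Keep the core of $\Gamma$. For each bundle directly below a kept core, keep all its members entirely if its depth is less than $h$. Otherwise choose $n$ members, keep their cores and continue inside them, and discard the other members.

Let $B$ be built in this way. Its complement is the union of the discarded branches. Consider a bundle of depth at least $h$ whose anchor lies in $B$. It is directly below the core of $\Gamma$, or directly below the core of a branch that meets its anchor and has therefore been chosen. So exactly $n$ of its members are chosen. These meet $B$, because cores are nonempty. Hence $B$ is a box.

Conversely, let $B$ be a box. It includes the core of $\Gamma$. It includes the core of each branch $Q$ that meets $B$, because a branch that contains an element of this core includes $Q$. By Lemma~\ref{lem:nesting}(1), a bundle directly below one of these cores has its anchor in $B$. If its depth is at least $h$, then exactly $n$ members meet $B$. If its depth is less than $h$, then its members lie in $B$. Indeed, a branch of depth at least $h$ that meets such a member strictly includes it, and therefore meets $B$. So $B$ is built by the process.

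(1) Let the process choose all branches that meet the given finite set.

(2) The process keeps finitely many cores, and a $(1,n)$-box consists of these cores. Every bundle anchored in a $(1,n)$-box is directly below one of them. For $h\ge2$, a branch of depth less than $h$ avoids $U_{h-1}$, by Lemma~\ref{lem:nesting}(1). So $B\cap U_{h-1}$ is finite in all cases. A neighbour in $B$ of a discarded branch lies in its anchor, hence in $U_h$.

(3) An isomorphism preserves cores, bundles and depths. Proceed from the top, and consider a bundle $b$ of depth at least $h$ that is directly below a core kept in $B$. Compose $g$ with a permutation of the members of $gb$ that sends the images of the $n$ members chosen for $B$ to the $n$ members chosen for $B'$. The members that meet $gZ$ belong to both collections, so the permutation can fix them pointwise. Continue inside the chosen members. The procedure stops after finitely many corrections.

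(4) A component, or the anchor of a bundle, meets at most one member of each bundle. So the components and the anchors that occur in an $s$-tuple lie in some $(1,s)$-box. By (3), an automorphism maps this box onto a fixed one, which is finite and includes finitely many anchors of bundles.
\end{proof}

\section{Proofs from Section \ref{sec:flows}}

\begin{proof}[Proof of Lemma \ref{lem:effective}]
A \emph{description} over a finite set $N$ of parameters consists of a finite set $C$ of components, a set of facts on $C\cup N$, and finitely many descriptions of pieces over $C\cup N$, called \emph{families}. The nesting is finite. The description denotes $C$ together with infinitely many disjoint copies of each family. Following Definition~\ref{def:limit}, one generates a finite list of descriptions that covers all limit configurations. The following operations are effective.

(a) One can \emph{unfold} a copy of a family, by adding its finite set to $C$ and its families to those of the description. This does not change the denoted structure. Up to permuting copies, there are finitely many tuples of components of a given length. They can be listed, and each can be brought into $C$ by unfolding. A step at such a tuple changes only facts on $C$, so its result has a description.

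(b) For $Z\subseteq C$, one can list the parts that remain after removing $Z$, with descriptions and multiplicities. A family anchored in $N\cup Z$ contributes infinitely many parts. The other families and the elements of $C\setminus Z$ form finitely many parts. These are read off the facts on $C$ and the anchors of the families.

(c) Whether a described set has depth at most $j$, and whether two described sets of depth at most $j$ are isomorphic over their parameters, are decided by recursion on $j$. One splits the sets into parts by (b), and tries the finitely many choices of an element $v$ in a part by (a). After removing $v$, one compares the types and the multiplicities of the remaining parts. The same recursion decides smallness. Admissibility is checked on the finite structure with $m$ copies in every family.

By (a) and (c), we can list the limit configurations and the moves up to isomorphism. An anchor of a bundle has at most $d$ elements, because the members of the bundle provide a simple path through all of them. So (a)--(c) list all bundles, up to the automorphisms that fix a given matched tuple $\bar c$. This gives the positions, and the pairs that generate $\sim_H$.

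Finally, only finitely many branches meet $\bar c$, before or after the step. Their anchors have finite orbits under the automorphisms that fix $\bar c$, so they lie in $C$ once $\bar c$ has been unfolded. By (b) and (c) we can list these branches, and hence compute the deviation and the effects.
\end{proof}

Every walk in the multigraph of moves lifts to a run, from any limit configuration that represents its first vertex. If an $H$-run from $\Gamma$ ends in a structure isomorphic to $\Gamma$, then that structure is $g\Gamma$ for some $g\in G$. We use these two observations without further comment.

\begin{proof}[Proof of Lemma \ref{lem:orbits}]
Let $\Delta$ be close to $\Gamma$ and represent a vertex of $H$. Since $H$ is strongly connected, there are $g,g'\in G$ and $H$-runs $g'\Gamma\to^*\Delta\to^*g\Gamma$. For every such pair, $g'^{-1}g\in S$. Hence the coset $\kappa(\Delta)=gK$ does not depend on the choice of $g$. It follows that $\kappa(\Delta)=\kappa(\Delta')$ whenever a step $\Delta\to\Delta'$ represents a move in $H$. Also, $\kappa(g\Gamma)=gK$ for all $g\in G$.

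Suppose that $(\Gamma,b)\sim_H(\Gamma,b')$. The steps that generate $\sim_H$ can be transported along isomorphisms. So a sequence of such steps, taken forwards or backwards, leads from $\Gamma$ to some $\Delta$ with $(\Delta,b)\cong(\Gamma,b')$. That is, $\Delta=g\Gamma$ and $gb'=b$, for some $g\in G$. Then $gK=\kappa(\Delta)=\kappa(\Gamma)=K$, so $b$ and $b'$ are in the same orbit of $K$.

Therefore each orbit of $K$ is a disjoint union of sets $\{b\mid(\Gamma,b)\in C\}$, for classes $C$ of $\sim_H$. If $g$ is proportional, then $\delta(g)$ sums to zero on each of these sets, by \eqref{eq:sum} and Definition~\ref{def:flow}.
\end{proof}

For a $(1,n)$-box $B$, let $\Bun_B$ be the finite set of bundles anchored in $B$. Let $A_B$ be the group of permutations of $\Bun_B$ induced by the automorphisms that preserve $B$. Apply Lemma~\ref{lem:box}(3), with $Z$ the anchor of a bundle. It shows that
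\begin{equation}\label{eq:transitive}
A_B\text{ is transitive on }O\cap\Bun_B,\text{ for every orbit $O$ of $A$ in $\Bun$.}
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:averaging}]
We may assume $x\neq0$. Let $\bar b=(b_1,\dots,b_s)$ list the support of $x$, and let $\Omega$ be the finite set of orbits of $A$ on $\Bun^s$.

Choose a finite set $Y\subseteq K$ that contains $1$, is closed under inverses, and has the following property. For any two orbits $O,O'$ of $A$ in $\Bun$ that lie in the same orbit of $K$, some $y\in Y$ maps an element of $O$ into $O'$.

Choose a $(1,n)$-box $B$ with the following property. Whenever some $y\in Y$ maps a tuple of $\omega\in\Omega$ into $\omega'\in\Omega$, it does so for a tuple in $\omega\cap\Bun_B^s$; and likewise for orbits of single bundles. There are finitely many triples $(\omega,y,\omega')$, so Lemma~\ref{lem:box}(1) provides such a box. Since $1\in Y$, every $\omega$ meets $\Bun_B^s$.

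Define a Markov chain on $\Omega$. From $\omega$, pick a tuple in $\omega\cap\Bun_B^s$ and an element $y\in Y$, uniformly and independently, and go to the orbit of the image of the tuple under $y$. By the choice of $B$ and since $Y=Y^{-1}$, a transition has positive probability if and only if the opposite transition does. So the states reachable from the orbit $\omega_0$ of $\bar b$ form an irreducible chain. Its stationary distribution $\mu$ is positive on all of them. Each such state $\omega$ is the orbit of $k_\omega\bar b$ for some $k_\omega\in K$, because $A\subseteq K$. We take $k_{\omega_0}=1$.

Consider the $i$-th coordinate. The uniform distribution on $\omega\cap\Bun_B^s$ is invariant under $A_B$. By \eqref{eq:transitive}, the $i$-th coordinate of the chosen tuple is therefore uniform on $O\cap\Bun_B$, where $O$ is the orbit of that coordinate under $A$. So the orbit of the $i$-th coordinate evolves as a Markov chain, with transition probabilities
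\[
P(O,O')=\Pr\big[\,yb\in O'\,\big],\qquad b\text{ uniform in }O\cap\Bun_B,\quad y\text{ uniform in }Y.
\]
These do not depend on $i$. By the choice of $Y$ and $B$, the chain $P$ is irreducible on the orbits of $A$ that make up any one orbit $E$ of $K$. It has a unique stationary distribution $\sigma_E$ there. The $i$-th marginal of $\mu$ is stationary for $P$, so it equals $\sigma_E$, where $E=Kb_i$. Hence
\[
\sum_\omega\mu(\omega)\,\pi(k_\omega x)=\sum_{i=1}^s x(b_i)\,\sigma_{Kb_i}=\sum_E\Big(\sum_{b\in E}x(b)\Big)\sigma_E=0 .
\]
Apply $\lambda$. All terms on the left become nonnegative, and $\mu(\omega_0)>0$. So $\lambda(\pi(x))=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:closing}]
Let $\Delta=g\Gamma$. Let $T$ be a finite set that includes all components of the facts on which $\Gamma$ and $\Delta$ differ. Let $B\supseteq T$ be an $(h,n)$-box of $\Gamma$.

The branches of $\Gamma$ that avoid $B$ also avoid $T$, so they are branches of $\Delta$. Let $b$ be a bundle of depth at least $h$ anchored in $B$. The number of its members in $\Delta$ that meet $B$ is $n+\delta(g)(b)=n$. So $B$ is also an $(h,n)$-box of $\Delta$. By Lemma~\ref{lem:box}(3), there is $a\in A$ such that $g_1=ga$ maps $B$ onto $B$.

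Let $\Phi$ be the set of facts of $\Gamma$ that mention a component outside $B$. The corresponding set for $\Delta$ is also $\Phi$, so $g_1\Phi=\Phi$. The set $F=B\cap U_{h-1}$ is finite and is preserved by $g_1$. Hence some power $g_2=g_1^k$, with $k\ge1$, fixes $F$ pointwise.

Let $g_3$ agree with $g_2$ on $B$ and with the identity outside $B$. By Lemma~\ref{lem:box}(2), a fact in $\Phi$ mentions only components that are outside $B$ or in $F$. So $g_3$ fixes every fact in $\Phi$. Since $g_2\Phi=\Phi$, we get $g_3\Gamma=g_2\Gamma$. That is, $g_3=g_2a'$ for some $a'\in A$.

By construction, $g_3$ fixes $U_{h-1}$ pointwise. By \eqref{eq:cocycle},
\[
\delta(g_3)=\delta(g_2)=\sum_{i<k}g_1^i\,\delta(g),
\]
and this vanishes on all bundles of depth at least $h$. So $g_3\in N_{h-1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:levels}]
We use downward induction on $h$. Let $h=d+1$. The vector $p$ counts the edges of a closed walk, so it is conserved at every vertex. For large $n$, the vector $nf-p$ is conserved and positive on $H$. By Euler's theorem, it counts the edges of a closed walk from the vertex of $\Gamma$. A lift of this walk realizes some $g'\in G$, and $N_{d+1}=G$.

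Now assume the statement for some $h\ge1$. We prove it for $h-1$, in four steps.

\emph{Step 1: a monoid of deviations.}
Let $\delta_h(g)$ agree with $\delta(g)$ on the bundles of depth exactly $h$, and be zero elsewhere. An element $t\in N_h$ fixes pointwise the anchor of every bundle of depth at least $h$, and hence fixes the bundle. By \eqref{eq:cocycle}, $N_h$ is a subgroup, and $\delta_h$ is a homomorphism on it. For $u\in G$, on the bundles of depth at least $h$ we have
\[
\delta(utu^{-1})=\delta(u)+u\,\delta(t)+ut\,\delta(u^{-1})=u\,\delta(t),
\]
because $t$ acts trivially there and $u\,\delta(u^{-1})=-\delta(u)$. So $N_h$ is normal in $G$, and $\delta_h(utu^{-1})=u\,\delta_h(t)$. Put
\[
M=\{\delta_h(t)\mid t\in N_h\text{ is proportional}\}.
\]
This is an additive monoid. It is invariant under $A$, since $ata^{-1}$ is realized with the same vector as $t$. By Lemma~\ref{lem:orbits}, each element of $M$ sums to zero on every orbit of $K$.

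\emph{Step 2: the convex cone generated by $\pi(M)$ is a linear space.}
Let $\lambda$ be a linear form that is nonnegative on $\pi(M)$. Let $x=\delta_h(t)$, with $t\in N_h$ proportional, and let $k\in K$.

By the induction hypothesis, the image of $S$ in $G/N_h$ is closed under inverses. So it equals the image of $K$, and there is $u\in S$ with $uN_h=kN_h$. In particular $ux=kx$. The induction hypothesis also gives $u'\in S$ such that $uu'\in N_h$, and such that $u$ and $u'$ are realized with vectors whose sum is a multiple of $f$. For every $n\ge0$, the element
\[
ut^nu'=(ut^nu^{-1})(uu')
\]
is then proportional and lies in $N_h$. Hence $n\cdot kx+\delta_h(uu')\in M$. Letting $n$ grow, we obtain $\lambda(\pi(kx))\ge0$. This holds for all $k\in K$, so $\lambda(\pi(x))=0$ by Lemma~\ref{lem:averaging}.

Thus every linear form that is nonnegative on the cone vanishes on it. In finite dimension, such a convex cone equals its linear span.

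\emph{Step 3: $M$ is a group.}
Let $x\in M$. By Step 2, $-\pi(x)$ is a nonnegative combination of finitely many integer vectors from $\pi(M)$. The coefficients can be taken rational. So there are $n\ge1$ and $y\in M$ such that $z=nx+y$ satisfies $\pi(z)=0$. Choose a $(1,n')$-box $B$ with the support of $z$ in $\Bun_B$. By \eqref{eq:transitive}, $\sum_{a\in A_B}az=0$. Each $az$ belongs to $M$, and therefore
\[
-x=(n-1)x+y+\sum_{a\in A_B\setminus\{1\}}az\ \in M .
\]

\emph{Step 4: descending one level.}
Let $g$ be realized with $p$. The induction hypothesis extends the run to one that realizes some $t\in N_h$ with a multiple of $f$. By Step 3, there is a proportional $t'\in N_h$ with $\delta_h(tt')=0$. So $\delta(tt')$ vanishes on all bundles of depth at least $h$. By Lemma~\ref{lem:closing}, $(tt'a)^ka'\in N_{h-1}$ for some $a,a'\in A$ and $k\ge1$. This element has the form $gg'$, where $g'$ is a product of realized elements. The vectors that realize all the factors, including $g$, add up to a multiple of $f$.
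\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flows}]
Given a cycle in $\Inv$, Lemma~\ref{lem:saturation} provides a cycle of limit configurations with the same count vector. Let $f$ count its moves. The support of $f$ is connected, and $f$ is conserved at every vertex. By \eqref{eq:sum} with $\Delta=\Gamma$, all its effects sum to zero. So $f$ is a balanced flow.

Conversely, let $f$ be a balanced flow, and use the notation of \S\ref{sec:group}. By Euler's theorem, some $g$ is realized with $f$. Proposition~\ref{prop:levels} for $h=0$ gives a cycle at $\Gamma$ whose moves are counted by a positive multiple of $f$. Restrict $\Gamma$ to the finitely many components matched along this cycle. The restriction belongs to $\Inv$, and it lies on the same cycle, by the frame property.
\end{proof}

\section{Proofs from Section \ref{sec:applications}}

\begin{proof}[Proof of Corollary \ref{cor:wp}]
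Translate the program as in \S\ref{sec:encoding}, and add an idle rule at the error location. Let $\Lambda$ say that the cycle uses some rule other than the firing of an interaction. Apply Theorem~\ref{thm:main}, and keep the patterns at the initial control location.

A fault or a long path is reached using finitely many identities. So a configuration in the sense of \cite{ABIK} has the required property if and only if its restrictions to all finite pools avoid the patterns. This holds if and only if the configuration, with its infinitely many absent identities, avoids them.

Containing a pattern is expressed by existentially quantifying its components and stating that they are distinct. For each possible component or interaction atom $\alpha$ on them, one then asserts $\alpha*\mathsf{true}$ or its negation. Marks become equalities or disequalities with program variables. The required formula is the conjunction of the negations of these formul{\ae}.
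\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dichotomy}]
If some path is not in $\mathcal K$, then all networks in $\mathcal K$ have paths of bounded length, and Corollary~\ref{cor:ltl} applies.

Otherwise $\mathcal K$ contains all disjoint unions of paths. Given a Turing machine, let the rules maintain its tape as a path of components, with a mark for the head. When the head reaches the end, an unused component is appended. If the machine halts, an idle rule fires forever. Some instance has a run that uses this rule if and only if the machine halts.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:limits}]
We simulate a two-counter machine started with both counters at zero. An initial phase selects two components as \emph{hubs} and marks finitely many others as free \emph{units}. The value of a counter is the number of units attached to its hub. An increment attaches a free unit, and a decrement detaches a unit and marks it as free.

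A zero test always succeeds. Under extension 1, it erases all interactions of the hub. Under extension 2, it replaces the hub by an unused component. In both cases, any unit that was attached is never marked as free again. When the machine halts, the system fires a rule \textsf{signal}. It then performs any number of decrements, followed by a zero test on each counter, and restarts the machine.

If the machine halts, an instance with enough units has a run that fires \textsf{signal} infinitely often. Conversely, a run has finitely many units, so it eventually stops losing them. If it fires \textsf{signal} infinitely often, it therefore contains a complete simulation that starts from zero and in which every zero test is correct. So the machine halts.
\end{proof}

\end{document}
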